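\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Witt}{\mathrm{W}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\adeg}{\deg^{\A^1}}
\newcommand{\gw}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

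\title{The Enriched Degree of the Wronski in All Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wronski map sends an $m$-plane of polynomials of degree less than $m+p$ to its Wronskian. Schubert found its complex degree, Eremenko and Gabrielov found its real degree, and Brazelton showed that its $\A^1$-degree is hyperbolic when $m$ and $p$ are both even. We compute the $\A^1$-degree for all $m,p\ge2$, over every field in which $(m+p-1)!$ is invertible. It is hyperbolic when $m+p$ is even. When $m+p$ is odd, it is the sum of a hyperbolic form and an explicit diagonal form indexed by shifted standard tableaux. In infinitely many cases the answer over $\Q$ is not a sum of copies of $\gw{1}$ and $\gw{-1}$, although it always is when $m,p\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

For polynomials $f_1,\dots,f_m$ of degree less than $m+p$ over a field $k$, the \emph{Wronskian}
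\[
\Wr(f_1,\dots,f_m)=\det\big(f_j^{(i-1)}\big)_{1\le i,j\le m}
\]
has degree at most $mp$, and up to a scalar it depends only on the span of the $f_j$. Put $N=m+p$ and $n=mp$. We assume throughout that $N\ge3$ and that $(N-1)!$ is invertible in $k$. We then have the \emph{Wronski map} $\Gr_k(m,N)\to\mathbb{P}^n_k$, whose general fiber consists of the $m$-planes meeting $n$ given $p$-planes that osculate a rational normal curve.

Schubert \cite{Sch} showed that its degree over $\C$ is
\[
n_\C=n!\prod_{j=1}^m\frac{(j-1)!}{(N-j)!}.
\]
Its degree $n_\R$ over $\R$ was found by Eremenko and Gabrielov \cite{EG}, who reduced it to a signed count of tableaux evaluated by White \cite{Whi}. Let $2\le m\le p$. Then $n_\R=0$ if $N$ is even. If $N$ is odd, $n_\R$ is the number of shifted standard tableaux of shape
\begin{equation}\label{eq:nu}
\nu=\left(\tfrac{p+m-1}{2},\tfrac{p+m-3}{2},\dots,\tfrac{p-m+1}{2}\right).
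\end{equation}

These numbers are the rank and signature of the \emph{$\A^1$-degree} $\adeg\Wr$, an element of the Grothendieck--Witt ring $\GW(k)$. As in \cite{EG,Bra}, we use the standard coordinates on the big cell of the Grassmannian and on the space of monic polynomials (Section~\ref{sec:cell}). Reordering the coordinates multiplies the degree by $\gw{\pm1}$.

Brazelton \cite{Bra} proved that $\adeg\Wr=\frac{n_\C}{2}\HH$ when $m$ and $p$ are both even, where $\HH=\gw{1,-1}$. His proof uses the Euler number of a bundle which is relatively orientable only in that case. More recently, Brazelton and Levinson \cite{BL} introduced a different invariant, the degree twisted by a divisor, which enriches the character orientation of Levinson and Purbhoo \cite{LP}. They proved that it depends only on the Galois action on the roots of the Wronskian. To our knowledge, no general formula for $\adeg\Wr$ was known when $m$ or $p$ is odd. These are exactly the cases in which the map of projective varieties is orientable \cite{BL}.

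We compute the degree in all parities. Regard a shifted standard tableau $S$ of shape $\nu$ as a chain $\emptyset=\nu^0\subset\nu^1\subset\dots\subset\nu^{|\nu|}=\nu$ of strict partitions, in which step $s$ adds one box to some row $r(s)$. Give it the weight
\[
\gamma(S)=\prod_{s=1}^{|\nu|}\ \prod_{i<r(s)}\big(\nu^s_i-\nu^s_{r(s)}\big)\big(\nu^s_i-\nu^s_{r(s)}+1\big).
\]

\begin{bigtheorem}\label{A} (As Theorem~\ref{thm:main}) Let $2\le m\le p$, and let $k$ be a field in which $(m+p-1)!$ is invertible. If $m+p$ is even, then
\[
\adeg\Wr=\frac{n_\C}{2}\HH .
\]
If $m+p$ is odd, then for a suitable ordering of the coordinates,
\[
\adeg\Wr=\frac{n_\C-n_\R}{2}\HH+\sum_S\gw{2^{\binom m2}\gamma(S)},
\]
where $S$ runs over the shifted standard tableaux of shape \eqref{eq:nu}.
\end{bigtheorem}

For $m=1$ the map is the identity. Exchanging $m$ and $p$ multiplies the degree by an explicit scalar (Lemma~\ref{lem:dual}), so all cases are covered. Taking signatures gives a proof of the Eremenko--Gabrielov formula that does not use White's theorem. Here are the first values with $m$ or $p$ odd.
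\[
\begin{array}{|c|l||c|l|}\hline
(m,p)&\adeg\Wr&(m,p)&\adeg\Wr\\\hline
(2,3)&2\HH+\gw{1}&(3,3)&21\HH\\
(2,5)&20\HH+\gw{2,6}&(3,4)&230\HH+\gw{2,6}\\
(2,7)&212\HH+\gw{1,1,2,3,3}&(3,5)&3003\HH\\\hline
\end{array}
\]

The simplest form of rank $n_\C$ and signature $n_\R$ is a sum of copies of $\gw1$ and $\gw{-1}$. The table shows that this need not be the degree.

\begin{bigtheorem}\label{B} (As Theorem~\ref{thm:arith})
\begin{enumerate}
\item Let $k=\Q$, $m=2$ and $p=2\ell-1$, where $\ell$ is an odd prime. Then there is no $c\in\Q^\times$ for which $\gw{c}\adeg\Wr$ is a sum of copies of $\gw1$ and $\gw{-1}$.
\item Let $5\le m\le p$ and $(m,p)\ne(5,6),(5,12)$. Then, with $k$ and the ordering as in Theorem~\ref{A},
\[
\adeg\Wr=\frac{n_\C+n_\R}{2}\gw{1}+\frac{n_\C-n_\R}{2}\gw{-1}.
\]
\end{enumerate}
\end{bigtheorem}

The main step in the proof of Theorem~\ref{A} is to replace the $m\times p$ rectangle by the \emph{shifted trapezoid}
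\[
\tau=(N-1,N-3,\dots,p-m+1).
\]
We deform the Wronski map until one of its fibers is a single point. Near that point the deformed map agrees, to leading order, with Purbhoo's square root of the Wronskian \cite{Pur} on the Schubert cell of shape $\tau$ in an orthogonal Grassmannian. All parts of $\tau$ have the same parity, and this makes the degree on that cell computable.

Enumerative coincidences between the rectangle and the trapezoid go back to Proctor \cite{Pro} and Haiman \cite{Hai}. Hamaker, Patrias, Pechenik and Williams \cite{HPPW} explained them by embedding the Grassmannian in an orthogonal Grassmannian, and we use an embedding of the same kind. What we add is its compatibility with Wronski maps.

\subsection{Outline}
Section~\ref{sec:prelim} collects facts about $\A^1$-degrees and the two Wronski maps. In Section~\ref{sec:shifted} we find a recursion for the degree on Schubert cells of the orthogonal Grassmannian, and solve it for the shapes we need. In Section~\ref{sec:degree} we compare the two maps and prove Theorem~\ref{A}. Section~\ref{sec:arith} contains the proof of Theorem~\ref{B}.

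\section{Preliminaries}\label{sec:prelim}

Both Wronski maps are weighted homogeneous endomorphisms of affine space. We first recall how degrees of such maps behave, and then put coordinates on the relevant cells.

\subsection{Background on $\A^1$-degrees}
A class in $\GW(k)$ is determined by its rank and its image in the Witt ring $\Witt(k)$. We use the following facts from \cite{SS,KW,BMP}.
\begin{itemize}
\item[(D1)] Let $R$ be a noetherian ring, and let $F\in R[x_1,\dots,x_n]^n$ be such that $R[x]/(F)$ is finite over $R$. This algebra is projective and carries a nondegenerate symmetric bilinear form, the \emph{Scheja--Storch form}, which commutes with base change. Over a field $k$, its class is the sum of the local $\A^1$-degrees at the zeros of $F$. Each local degree has rank equal to the dimension of the local algebra. At an \'etale zero $x$ it is $\operatorname{Tr}_{k(x)/k}\gw{\Jac F(x)}$.
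\item[(D2)] By Harder's theorem \cite[Ch.~VII]{Lam2}, a nondegenerate form over $k[s]$ has isometric fibers at $s=0$ and $s=1$. Hence a finite map $F\colon\A^n_k\to\A^n_k$ has a degree $\adeg F\in\GW(k)$. For any field $K\supseteq k$, its image in $\GW(K)$ is the sum of the local degrees over any $K$-point.
\item[(D3)] Suppose the origin is an isolated zero of $F$, and write $F_i=\sum_ja_{ij}x_j$. The local degree is the class of the form $\eta(ab)$ on $Q_F=k[[x]]/(F)$, for any linear functional $\eta$ with $\eta(\det(a_{ij}))=1$. It is thus defined for formal germs. A change of formal coordinates multiplies it by the class of the Jacobian determinant at the origin.
\end{itemize}

The next lemma is a version of standard facts about semi-quasihomogeneous maps.

\begin{lemma}\label{lem:pert}
Give the variables $x_j$ positive weights $w_j$, and let $F_i$ be homogeneous of weight $d_i>0$. Suppose that the origin is the only zero of $F$ over $\bar k$, so that $F$ is finite of degree $\prod d_i/\prod w_j$.
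\begin{enumerate}
\item If $G_i=F_i+(\text{terms of weight}<d_i)$, then $G$ has finitely many zeros, and their local degrees add up to $\adeg F$.
\item If $G_i=F_i+(\text{terms of weight}>d_i)$ in $k[[x]]$, then the local degree of $G$ at the origin is $\adeg F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graded complete intersection $Q_F$ has a symmetric Hilbert function, with top weight $\delta=\sum d_i-\sum w_j$.

(1) The polynomials $s^{d_i}G_i(s^{-w_1}x_1,\dots,s^{-w_n}x_n)$ specialize to $F$ at $s=0$ and to $G$ at $s=1$. Their quotient algebra is spanned over $k[s]$ by the monomials of weight at most $\delta$. Apply (D1) and (D2).

(2) Filter $Q_G$ by weighted order of vanishing. Since $F$ is a regular sequence, the associated graded algebra is $Q_F$. Choose the $a_{ij}$ for $G$ to have order at least $d_i-w_j$. Then the initial form of $\det(a_{ij})$ is the corresponding element of $Q_F$. The elements of order greater than $\delta/2$ form an isotropic subspace of $Q_G$. By counting dimensions, its orthogonal consists of the elements of order at least $\delta/2$. So the form on $Q_G$ is Witt equivalent to the form on the weight $\delta/2$ part of $Q_F$. The same is true of the form on $Q_F$, and the ranks agree.
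\end{proof}

\subsection{The big cell and Grassmann duality}\label{sec:cell}
Let $\PP_l\cong\A^l$ be the space of monic polynomials of degree $l$. Its coordinates are the coefficients of $1,t,\dots,t^{l-1}$, in this order. The \emph{big cell} $X\cong\A^n$ consists of the $m$-planes $W\subset k[t]_{<N}$ with a basis
\[
f_d=t^d+\sum_{e=0}^{p-1}x_{de}t^e,\qquad p\le d<N.
\]
Write $\Wr(W)$ for the Wronskian of this basis divided by $\prod_{i<m}i!$. This defines $\Wr\colon X\to\PP_n$, and $\adeg\Wr$ is the degree of this map. The map is homogeneous if $t$ has weight $1$ and $x_{de}$ has weight $d-e$.

The relative canonical bundle of the projective Wronski map is $\mathcal O((m-1)(p-1))$, and $X$ is the complement of a hyperplane section. So if $m$ or $p$ is odd, these coordinates define a relative orientation, and $\adeg\Wr$ is also the degree of the projective map.

We will often use the following observation. If $r$ functions vanish at a point to orders $a_1<\dots<a_r$, then their Wronskian vanishes there to order exactly $\sum a_i-\binom r2$, provided that $\prod_{i<j}(a_j-a_i)\neq0$ in $k$.

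\begin{lemma}\label{lem:Q}
The map $\Wr\colon X\to\PP_n$ is finite of degree $n_\C$. Suppose that over $\Q$ we have $\adeg\Wr=\sum\gw{a_i}$, with each $a_i$ a unit of $R=\Z[1/(N-1)!]$. Then the same formula holds over $k$.
\end{lemma}
\begin{proof}
By the observation, $\Wr(W)=t^n$ forces $W=\operatorname{span}\{t^p,\dots,t^{N-1}\}$. So the map is finite of degree $n!/\prod(d-e)=n_\C$.

This holds over every residue field of $R$. Hence the graded algebra of $\Wr^{-1}(t^n)$ vanishes in large weights and is finite over $R$. By (D1), the degrees over $\Q$ and over $k$ come from one nondegenerate form over $R$. Finally, $\Witt(R)\to\Witt(\Q)$ is injective \cite[Ch.~IV]{MH}.
\end{proof}

The pairing $[f,g]=\sum_i(-1)^if^{(i)}(a)g^{(N-1-i)}(a)$ on $k[t]_{<N}$ is nondegenerate and independent of $a$. Let $W^*$ be the $p$-plane orthogonal to $W$, and put
\[
\kappa_{m,p}=\prod_{d=p}^{N-1}\prod_{e=0}^{p-1}\frac{d!}{e!}.
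\]

\begin{lemma}\label{lem:dual}
The map $W\mapsto W^*$ is a homogeneous linear isomorphism of big cells, and $\Wr(W^*)=\Wr(W)$. The $\A^1$-degrees for $(m,p)$ and $(p,m)$ differ by the factor $\gw{\pm\kappa_{m,p}\kappa_{p,m}}$.
\end{lemma}
\begin{proof}
In the coordinates $x_{de}\,e!/d!$, which come from the basis $t^d/d!$, the map is a signed permutation. At any point, the vanishing orders of $W^*$ are the numbers $N-1-a$, where $0\le a<N$ is not a vanishing order of $W$. So the two Wronskians vanish to the same order everywhere.
\end{proof}

From now on we work over $\Q$ unless stated otherwise.

\subsection{Schubert cells in the orthogonal Grassmannian}\label{sec:OG}
Let $V=\Q[t]_{\le2N}$, with basis and symmetric bilinear form
\[
e_j=\frac{t^{N+j}}{(N+j)!}\quad(-N\le j\le N),\qquad (e_i,e_j)=(-1)^i\delta_{i,-j}.
\]
Let $\OG$ be the variety of isotropic $N$-planes in $V$. Let $\lambda$ be a strict partition with $\ell(\lambda)$ parts, all at most $N$. Define $I(\lambda)$ to consist of the parts of $\lambda$ and the negatives of the other elements of $\{1,\dots,N\}$. The chart $U_\lambda\subset\OG$ consists of the planes with a basis
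\begin{equation}\label{eq:chart}
f_a=e_a+\sum_{j\notin I(\lambda)}y_{aj}e_j,\qquad a\in I(\lambda).
\end{equation}
Isotropy says that $(-1)^by_{a,-b}+(-1)^ay_{b,-a}+y_{a0}y_{b0}=0$ for $a,b\in I(\lambda)$. So the $y_{aj}$ with $|j|<|a|$ are free coordinates on $U_\lambda$. If $y_{aj}$ has weight $a-j$, the relations are homogeneous.

Write $y^+$ for the free coordinates with $a>0$, which have positive weight. Write $y^-$ for the others, which have negative weight. The \emph{Schubert cell} $Y_\lambda=\{y^-=0\}$ is the set of isotropic planes whose elements have degrees $N+a$, for $a\in I(\lambda)$. We say that the coordinate $y_{\lambda_r,j}$ lies in row $r$ at position $|j|$. We order the coordinates by row and then by position, and call the resulting volume form $\omega_\lambda$.

Put
\[
c_\lambda=2^{-\ell(\lambda)}\prod_i\frac1{\lambda_i!}\prod_{i<j\le\ell(\lambda)}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
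\]
By Schur's formula, the number of shifted standard tableaux of shape $\lambda$ is $g^\lambda=2^{\ell(\lambda)}|\lambda|!\,c_\lambda$ \cite[III.8]{Mac}. With the indices in increasing order, we have
\[
\Wr(e_a:a\in I(\lambda))=\frac{\prod_{a<b}(b-a)}{\prod_a(N+a)!}\,t^{2|\lambda|}=2^{\ell(\lambda)}c_\lambda^2\,t^{2|\lambda|}.
\]
Indeed, the middle coefficient is the reciprocal of the hook product of the partition with Frobenius coordinates $\alpha_i=\lambda_i$ and $\beta_i=\lambda_i-1$. By Frobenius's formula this reciprocal is
\[
\frac{\prod_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)}{\prod_{i,j}(\alpha_i+\beta_j+1)\prod_i\alpha_i!\,\beta_i!}.
\]

Purbhoo \cite{Pur} showed that the Wronskian of every complex point of $\OG$ is the square of a polynomial. The coefficients of a monic square root are universal homogeneous polynomials over $\Q$ in the coefficients of its square. So there is a homogeneous polynomial map $P_\lambda\colon Y_\lambda\to\PP_{|\lambda|}$ with
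\begin{equation}\label{eq:P}
\Wr(f_a:a\in I(\lambda))=2^{\ell(\lambda)}c_\lambda^2\,P_\lambda^2\quad\text{on }Y_\lambda .
\end{equation}

\begin{lemma}\label{lem:rank}
The map $P_\lambda$ is finite of degree $g^\lambda$. If $m\le p$, then $g^\tau=n_\C$.
\end{lemma}
\begin{proof}
If $P_\lambda(L)=t^{|\lambda|}$, then the vanishing orders of $L$ at $0$ have the same sum as its degrees. This forces $L$ to be spanned by monomials, so $P_\lambda$ is finite. The weights in row $r$ have product $\lambda_r!\prod_{j>r}(\lambda_r+\lambda_j)/(\lambda_r-\lambda_j)$, which gives the degree. Finally,
\[
g^\tau=n!\prod_{j=1}^m\Bigg(\frac1{(N+1-2j)!}\prod_{i<j}\frac{j-i}{N+1-i-j}\Bigg)=n!\prod_{j=1}^m\frac{(j-1)!}{(N-j)!}.\qedhere
\]
\end{proof}

\section{The $\A^1$-degree on orthogonal Schubert cells}\label{sec:shifted}

Let $D_\lambda\in\Witt(\Q)$ be the class of $\adeg P_\lambda$, so that $D_\emptyset=\gw1$. We compute it by letting one root of the target polynomial tend to infinity. This adapts the method used in \cite{EG} for real degrees. Over a Laurent series field, a residue map then discards every term that fails a parity condition. The condition is a shifted analogue of the one defining the chess tableaux of \cite{Sjo}.

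\begin{proposition}\label{prop:rec}
Let $\lambda\neq\emptyset$. Put $\theta_r=2$ if $\lambda_r=1$, and $\theta_r=1$ otherwise. Then
\[
D_\lambda=\sum_r\gw{-(-1)^{\lambda_{r+1}+\lambda_{r+2}+\cdots}\,(-\theta_r)^r\,(c_\lambda/c_\mu)^{\lambda_r}}D_\mu .
\]
Here $\mu$ is obtained from $\lambda$ by removing a box from row $r$. The sum is over the rows $r$ for which $\mu$ is strict and $\lambda_r\equiv|\lambda|\pmod 2$.
\end{proposition}
\begin{proof}
Let $r$ be any row for which $\mu$ is strict. Put
\[
l=|\lambda|,\quad i=\lambda_r-1,\quad\theta=\theta_r,\quad\rho=c_\lambda/c_\mu,\quad\zeta=(-1)^{\lambda_{r+1}+\lambda_{r+2}+\cdots}.
\]
Define operators on $V$ by
\[
E\colon e_i\mapsto e_{i+1},\ \ e_{-i-1}\mapsto e_{-i},\qquad F\colon e_{i+1}\mapsto\theta e_i,\ \ e_{-i}\mapsto\theta e_{-i-1},
\]
with all other basis vectors sent to zero. They are skew-adjoint and generate an $\mathfrak{sl}_2$-triple. For $L\in Y_\mu$ put $\Phi(L,\eps)=\exp(\eps E)L$.

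\emph{Step 1: the volume form.} We claim that for $\eps\ne0$ the map $\Phi$ lands in $Y_\lambda$, and that
\begin{equation}\label{eq:vol}
\Phi^*\omega_\lambda=\zeta(-\theta)^r\eps^{-i-2r}\,\omega_\mu\wedge d\eps .
\end{equation}
In $\mathrm{SL}_2$ we have $\exp(\eps E)=\exp(F/\eps)\,s_\eps\exp(F/\eps)$, where $s_\eps$ acts by
\begin{align*}
&e_i\mapsto\eps e_{i+1},\quad e_{i+1}\mapsto-\eps^{-1}e_i,\quad e_{-i-1}\mapsto\eps e_{-i},\quad e_{-i}\mapsto-\eps^{-1}e_{-i-1}&&\text{if }i\ge1,\\
&e_{-1}\mapsto\tfrac12\eps^2e_1,\quad e_0\mapsto-e_0,\quad e_1\mapsto2\eps^{-2}e_{-1}&&\text{if }i=0,
\end{align*}
and fixes the other basis vectors. We treat the three factors in turn.

The operator $\exp(bF)$ preserves degrees, so it acts on $Y_\mu$. Its Jacobian is a unit on $Y_\mu\times\A^1$ and equals $1$ at $b=0$. Hence it preserves $\omega_\mu$.

The operator $s_\eps$ maps $Y_\mu$ onto the hyperplane $Z=\{y_{i+1,i}=0\}$ of $Y_\lambda$. It fixes the coordinates below row $r$ and divides the $i$ coordinates in row $r$ by $\eps$. Now consider a row above $r$. If $i\ge1$, the coordinates at positions $i$ and $i+1$ are exchanged and multiplied by $-\eps^{-1}$. If $i=0$, they are multiplied by $-1$ and $2\eps^{-2}$ respectively. So $s_\eps$ has Jacobian $(-\theta\eps^{-2})^{r-1}\eps^{-i}$.

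On $Y_\lambda$, the operator $\exp(bF)$ adds $\theta b$ to $y_{i+1,i}$, which is the last coordinate in row $r$. Hence $(L,b)\mapsto\exp(bF)L$ is an isomorphism $Z\times\A^1\to Y_\lambda$. Its Jacobian is constant, and at $b=0$ it equals $\zeta\theta$. Setting $b=1/\eps$ gives \eqref{eq:vol}.

\emph{Step 2: the map near $\eps=0$.} Let $(f_a)$ be the basis \eqref{eq:chart} of $L\in Y_\mu$. For $\eps\ne0$, the vectors $\exp(\eps E)f_a$ have increasing degrees indexed by $I(\lambda)$. Their leading coefficients in the basis $(e_j)$ have product $\eps^2/\theta$. By \eqref{eq:P},
\begin{equation}\label{eq:w}
\Wr\big(\exp(\eps E)f_a:a\in I(\mu)\big)=2^{\ell(\mu)}c_\mu^2\,w^2,\qquad\text{where }w=\rho\eps\,P_\lambda\circ\Phi .
\end{equation}
The left side is a polynomial in $\eps$. Hence so is $w$, and $w=\pm P_\mu$ at $\eps=0$. The coefficient of $\eps t^{2l-1}$ in $w^2$ is then $\pm2\rho$, with the same sign. At the origin of $Y_\mu$, the left side of \eqref{eq:w} expands into Wronskians of monomials in increasing order, so its coefficients are nonnegative. The sign is therefore $+$.

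Divide $w$ by its coefficient of $t^{l-1}$, which is $1+O(\eps)$. Write the result as $\sigma t^l+v$ with $v\in\PP_{l-1}$. The map $\Psi\colon(L,\eps)\mapsto(v,\sigma)$ is regular near $\eps=0$, and
\[
v=P_\mu+O(\eps),\qquad\sigma=\rho\eps+O(\eps^2),\qquad\Jac\Psi=\rho\Jac P_\mu+O(\eps).
\]
We have $P_\lambda\circ\Phi=t^l+v/\sigma$, and the map $(v,\sigma)\mapsto t^l+v/\sigma$ has Jacobian $-\sigma^{-l-1}$. With \eqref{eq:vol} this gives
\begin{equation}\label{eq:jac}
(\Jac P_\lambda)\circ\Phi=-\zeta(-\theta)^{-r}\sigma^{-l-1}\eps^{i+2r}\big(\rho\Jac P_\mu+O(\eps)\big).
\end{equation}

\emph{Step 3: a fiber over $\Q((\sigma))$.} Choose $v_0\in\PP_{l-1}(\Q)$ over which all the maps $P_\mu$ are \'etale. Let $L$ be a point of $P_\mu^{-1}(v_0)$, with residue field $K$. By Hensel's lemma, $(L,0)$ lifts uniquely to a solution of $\Psi=(v_0,\sigma)$ over $K[[\sigma]]$. Its image under $\Phi$ is a $K((\sigma))$-point of $P_\lambda^{-1}(t^l+v_0/\sigma)$, whose limit in $\OG$ is $L$.

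As $r$ and $L$ vary, we obtain $\sum_\mu g^\mu=g^\lambda$ geometric points. They are distinct because their limits are distinct, so they make up the whole fiber.

Every series $1+O(\sigma)$ is a square. By \eqref{eq:jac}, the Jacobian at the point lifting $L$ therefore has the square class of $-\zeta(-\theta)^r\rho^{\lambda_r}\sigma^{l+\lambda_r}\Jac P_\mu(L)$. By (D1) and (D2),
\[
D_\lambda=\sum_r\gw{-\zeta(-\theta)^r\rho^{\lambda_r}\sigma^{l+\lambda_r}}D_\mu\quad\text{in }\Witt\big(\Q((\sigma))\big),
\]
where $\zeta$, $\theta$ and $\rho$ depend on $r$. Now apply the first residue homomorphism \cite[Ch.~VI]{Lam1}. For $a\in\Q^\times$, it fixes $\gw a$ and kills $\gw{a\sigma}$.
\end{proof}

\begin{theorem}\label{thm:shifted}
If $\lambda$ has at least two odd parts, then $D_\lambda=0$. If $\lambda=2\nu$ for a strict partition $\nu$ with $m$ parts, then
\[
D_\lambda=\sum_S\gw{K_\lambda\gamma(S)},\qquad K_\lambda=2^{\binom m2}\prod_j(\lambda_j-1)!!\prod_{i<j}(\lambda_i+\lambda_j-1)!\,(\lambda_i-\lambda_j-1)!,
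\]
where $S$ runs over the shifted standard tableaux of shape $\nu$.
\end{theorem}
\begin{proof}
Suppose that $\lambda$ has at least two odd parts. If $|\lambda|$ is even, the recursion lowers an even part. If $|\lambda|$ is odd, there are at least three odd parts. In either case every $\mu$ that occurs has at least two odd parts, so $D_\lambda=0$ by induction.

If all parts are even, two successive steps of the recursion must remove boxes from the same row, and their signs cancel. So $D_{2\nu}$ has one term for each tableau $S$ of shape $\nu$. Let $\mathbf 1_r$ be the $r$th unit vector. A step $\mu\to\mu+\mathbf 1_r$ of $S$ contributes $c_{2\mu+\mathbf 1_r}/c_{2\mu}$, with an extra factor $2^r$ if $\mu_r=0$. We multiply these contributions modulo squares.

The extra factors and the powers $2^{-\ell}$ give $2^{\binom m2}$. The factorials give $\prod_j(\lambda_j-1)!!$.

It remains to treat each pair of rows $i<j$, whose factor in $c$ we take to be $1$ while row $j$ is empty. Put $d=\mu_i-\mu_j$ and $s=\mu_i+\mu_j$. The first step in these two rows contributes $1$ and leads to $d=s=1$. Each later step in these rows contributes $2s/(2s+1)$, with $s$ taken before the step, multiplied by
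\[
\frac{2d+1}{2d}\quad\text{for a step }d\to d+1,\qquad\frac{2d+1}{2d+2}\quad\text{for a step }d+1\to d .
\]
The factors $2s/(2s+1)$ give $(\lambda_i+\lambda_j-1)!$. Match each step $d+1\to d$ with an earlier step $d\to d+1$. Together they give $d(d+1)$, and these are the factors of $\gamma(S)$. One unmatched step $d\to d+1$ remains for each $1\le d<\nu_i-\nu_j$, and these give $(\lambda_i-\lambda_j-1)!$.
\end{proof}

\section{The $\A^1$-degree of the Wronski}\label{sec:degree}

In this section $m\le p$ and $M=\lfloor N/2\rfloor$. We construct a map $G\colon X\to\PP_n$ whose terms of highest weight form $\Wr$. In suitable coordinates at one point, its terms of lowest weight form $P_\tau$. The two parts of Lemma~\ref{lem:pert} then relate the degrees of $\Wr$ and $P_\tau$.

\subsection{A deformation of the Wronski}
Put $u=z^2-1$ and $A=\Q[z]/(zu^N)$. For $g\in A$, let $\deg_zg$ be the degree of its representative of degree at most $2N$. Writing $\Res$ for the sum of all finite residues, define
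\[
(g,h)=(-1)^N\Res\frac{g(z)h(-z)\,dz}{zu^N},\qquad\hat g(t)=\Res\frac{g(z)e^{tz}\,dz}{zu^N}.
\]
The form is symmetric. The value $(z^{N-i},z^{N-j})$ is $0$ if $i+j>0$ and is $(-1)^i$ if $i+j=0$. By Gram--Schmidt, there is an isometry $V\cong A$ under which each $e_j$ is monic in $z$ of degree $N-j$. We fix such an identification. Then
\begin{equation}\label{eq:hat}
\hat e_j=\frac{t^{N+j}}{(N+j)!}+O(t^{N+j+1}).
\end{equation}

The next lemma is proved by Purbhoo's argument for polynomials \cite{Pur}.

\begin{lemma}\label{lem:square}
If $L\subset A\otimes\C$ is an isotropic $N$-plane, then every zero of the Wronskian of $\hat L$ has even order.
\end{lemma}
\begin{proof}
By isotropy, no two elements of $L$ have $z$-degrees adding up to $2N$. So the degrees are the numbers $N-a$ with $a\in I(\mu)$, for some strict partition $\mu$. By \eqref{eq:hat}, the Wronskian has order $2|\mu|$ at $t=0$. For $b\in\C$, multiplication by $e^{bz}$ is an isometry of $A\otimes\C$ which translates $t$ by $b$. So the order is even at every point.
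\end{proof}

Decompose $A=A^+\oplus A^-\oplus A^0$ according to the roots $z=1,-1,0$. The spaces $A^\pm$ are isotropic and dual to each other, and both are orthogonal to $A^0=\Q u^N$. The map $g\mapsto\hat g$ identifies $A^\pm$ with $e^{\pm t}\Q[t]_{<N}$. For $W\in X$, let $W^+=e^tW\subset A^+$, and let $W^-\subset A^-$ be its annihilator. This gives an embedding
\[
\iota\colon X\to\OG,\qquad W\mapsto W^+\oplus W^- .
\]

\begin{proposition}\label{prop:G}
There is a polynomial map $G\colon X\to\PP_n$ such that the Wronskian of $\widehat{\iota W}$ is a nonzero scalar multiple of $e^{(m-p)t}G(W)^2$. Moreover $G=\Wr+(\text{terms of lower weight})$.
\end{proposition}
\begin{proof}
Multiplication by $z$ is skew-adjoint and corresponds to $\partial=d/dt$. It follows that $\partial$ is skew-adjoint for the pairing $(e^tf,e^{-t}g)$ on $\Q[t]_{<N}$, as it is for $[f,g]$. The two pairings thus differ by an invertible operator that commutes with $\partial$, and such an operator is a polynomial in $\partial$. Hence $W^-=e^{-t}\chi(\partial)W^*$ for a fixed polynomial $\chi$ with $\chi(0)=1$.

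The Wronskian of $N$ functions is obtained by applying $\prod_{i<j}(\partial_j-\partial_i)$ to their product in separate variables, and then setting all variables equal to $t$. Apply this to the bases of $W^+$ and $W^-$ that come from the standard bases of $W$ and $W^*$. Moving the exponentials to the left turns the $n$ mixed factors into $\partial_j-\partial_i-2$ and leaves the other factors unchanged.

Derivatives lower weight. By Lemma~\ref{lem:dual}, the result is therefore $(-2)^ne^{(m-p)t}\Theta$ times a nonzero constant, where
\[
\Theta=\Wr(W)^2+(\text{terms of lower weight})\in\Q[x,t].
\]
In particular $\Theta$ is monic of degree $2n$ in $t$. It is a square at every complex point of $X$, by Lemma~\ref{lem:square}. Let $G$ be its monic square root.
\end{proof}

\subsection{A distinguished point}
For $h\in\Q[u]/(u^N)$, let $h^\pm$ be the component of $zh$ in $A^\pm$. The maps $h\mapsto h^\pm$ are isomorphisms, and $zh=h^++h^-$. Taking residues at $z=1$ gives
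\begin{equation}\label{eq:pair}
(g^+,h^-)=\frac{(-1)^{N+1}}2\,[u^{N-1}]\,gh,\qquad\widehat{(u^{N-1-d})^+}=e^t\Big(\frac{t^d}{2^{d+1}d!}+\text{lower terms}\Big),
\end{equation}
where $[u^j]$ extracts a coefficient. So there is a point $W_0\in X$ with
\[
W_0^+=(\Q[u]_{<m})^+,\qquad W_0^-=(\Q[u]_{<p})^- .
\]
Put $L_0=\iota W_0$. To study it, define
\[
\xi_r(h)=[u^{N-r}]\sqrt{1+u}\;h,\qquad\Delta_i=\det\big(\xi_r(u^j)\big)_{1\le r\le i,\ 0\le j<i}\quad(0\le i\le M).
\]

For nonzero rational numbers, write $a\sim b$ if $\pm ab$ is a square. For $s\ge1$ we have $\binom{1/2}{s}=(-1)^{s-1}2\,\Cat_{s-1}/4^s$, where $\Cat_s$ is the $s$th Catalan number. The classical evaluation of Hankel determinants of Catalan numbers (see \cite{Kra}) reads
\begin{equation}\label{eq:hankel}
H_i:=\det\big(\Cat_{N-2i+a+b}\big)_{0\le a,b<i}=\frac{\prod_{a=0}^{i-1}(2N-4i+2a)!\,(2a+1)!}{\prod_{b=N-2i}^{N-1}b!}.
\end{equation}
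Hence $\Delta_i\ne0$ and $\Delta_i\sim2^iH_i$.

\begin{proposition}\label{prop:J}
The point $L_0$ lies in $U_\tau$ and satisfies $y^+=0$. The functions $y^+\circ\iota$ are local coordinates on $X$ at $W_0$. Their Jacobian with respect to the $x_{de}$ at $W_0$ is
\[
J=\pm\,2^{-\binom m2-nN/2}\,\kappa_{m,p}^{-1}\,\Delta_M^{-m}\prod_{j=0}^{m-1}\Delta_j .
\]
\end{proposition}
\begin{proof}
In this proof, ``degree'' and ``monic'' refer to the variable $z$.

\emph{Step 1: the degrees in $L_0$.} For $h\in\Q[u]_{<p}$, put
\[
\tilde h=zh-\big(\sqrt{1+u}\;h\ \bmod u^N\big).
\]
Near $z=\pm1$ we have $\sqrt{1+u}=\pm z$, so $\tilde h\equiv2h^-\pmod{A^0}$. Since $m\le p$, the elements $zu^i$ with $i<m$ lie in $L_0$. Together with $u^N$ and the $\tilde h$, they span $L_0^\perp=L_0\oplus A^0$.

Expand $\tilde h$ in the monic polynomials $u^j$ and $zu^j$. Among the terms of degree at least $N$, the only ones that can occur have degree in the $p$-element set
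\[
\mathcal D=\{2N-2r:1\le r\le M\}\cup\{2j+1:M\le j<p\}.
\]
Their coefficients are $-\xi_r(h)$ and $[u^j]h$ respectively. These $p$ functionals have determinant $\pm\Delta_M\neq0$ on the basis $1,u,\dots,u^{p-1}$. Let $(h_d)_{d\in\mathcal D}$ be the dual basis. Then $\tilde h_d$ is monic of degree $d$.

Thus $L_0^\perp$ has a monic basis with the distinct degrees $\{1,3,\dots,2m-1\}\cup\mathcal D\cup\{2N\}$. Its elements of degree less than $N$ all lie in $L_0$, and their degrees are the numbers $N-\tau_j$. Hence the degrees in $L_0$ are $N-a$, for $a\in I(\tau)$. This means that $L_0\in U_\tau$, with $y_{aj}=0$ whenever $j<a$.

\emph{Step 2: the differentials $dy^+$.} A tangent vector to $\OG$ at $L_0$ is a map $\phi\colon L_0\to A/L_0$ such that the pairing $\beta(f,g)=(\phi f,g)$ on $L_0\times L_0^\perp$ is alternating on $L_0$. For $j\notin I(\tau)$, put
\[
g_j=(-1)^je_{-j}-\sum_{a\in I(\tau)}(-1)^ay_{aj}(L_0)\,e_{-a}\in L_0^\perp .
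\]
Then $dy_{aj}=\beta(f_a,g_j)$. By Step 1, $f_a$ is monic of degree $N-a$, and $\pm g_j$ is monic of degree $N+j$. Up to sign, the $dy^+$ are therefore the functionals $\beta(f,g)$, where $f$ and $g$ run over monic bases of $L_0$ and $L_0^\perp$ subject to
\[
\deg_zf<\deg_zg<2N-\deg_zf .
\]

Other monic bases change this list by a matrix which is unitriangular with respect to $\deg_zf+\deg_zg$. The only point to check is a term $\beta(f,g')$ with $\deg_zg'\le\deg_zf$. In that case $g'\in L_0$, and the alternating property rewrites the term using functionals on the list. So we may compute the determinant with the functionals
\begin{equation}\label{eq:list}
\beta(zu^i,zu^j)\quad(0\le i<j),\qquad\beta(zu^j,\tilde h_d)\quad(d\in\mathcal D,\ d<2N-2j-1),
\end{equation}
for $0\le j<m$. For each $j$ there are $p$ of them, since the omitted $h_d$ are those dual to $-\xi_1,\dots,-\xi_j$.

\emph{Step 3: the determinant.} A tangent vector to $X$ at $W_0$ is a linear map $\psi\colon\Q[u]_{<m}\to u^m\Q[u]/(u^N)$. Put $B(g,h)=[u^{N-1}]\psi(g)h$. The matrix entries of $\psi$ are the numbers $B(u^i,u^j)$ with $i<m$ and $j<p$. The image of $\psi$ under $d\iota$ maps $W_0^\pm$ to $A^\pm/W_0^\pm$. So by \eqref{eq:pair},
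\[
\beta(zu^i,zu^j)=\pm\tfrac12\big(B(u^i,u^j)-B(u^j,u^i)\big),\qquad\beta(zu^j,\tilde h)=\pm B(u^j,h).
\]

The $j$th group in \eqref{eq:list} involves only the rows $B(u^i,\cdot)$ with $i\le j$. The matrix of \eqref{eq:list} is thus block triangular. Its $j$th diagonal block has determinant
\[
\pm2^{-j}\det\big(1,u,\dots,u^{j-1},(h_d)_{d<2N-2j-1}\big)=\pm2^{-j}\Delta_j/\Delta_M ,
\]
as one sees by applying the $p$ functionals of Step 1.

Finally, by the second formula in \eqref{eq:pair}, the determinant of the entries of $\psi$ with respect to the $dx_{de}$ is $\pm\prod_{d,e}2^{e-d}e!/d!=\pm2^{-nN/2}\kappa_{m,p}^{-1}$.
\end{proof}

\subsection{From the rectangle to the trapezoid}

\begin{theorem}\label{thm:compare}
For $m\le p$, we have $\adeg\Wr=\gw J\adeg P_\tau$ in $\GW(\Q)$.
\end{theorem}
\begin{proof}
Let $(f_a)$ be the basis \eqref{eq:chart} on $U_\tau$. The polynomial $\Wr(f_a)$ is homogeneous of weight $2n$ in $y^+$, $y^-$ and $t$. By \eqref{eq:hat}, the series $\Wr(\hat f_a)\in\Q[[t]][y^+,y^-]$ differs from it by terms of higher weight.

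Restrict to the formal neighborhood of $W_0$ in $X$, with coordinates $y^+$. Each $y^-$ becomes a power series in $y^+$. Since the $y^-$ have negative weight, this substitution strictly raises the weight of every monomial that involves them. By \eqref{eq:P}, we get
\[
\Wr(\hat f_a)=2^mc_\tau^2\,P_\tau(y^+)^2+(\text{terms of weight}>2n)\quad\text{in }\Q[[y^+,t]].
\]
By Proposition~\ref{prop:G}, the left side is $G^2$ times a unit. So the lowest weight part of $G$ is a scalar multiple of $P_\tau$. The scalar is $1$, because both are monic of degree $n$ in $t$.

In particular $G(W_0)=t^n$. By Lemma~\ref{lem:pert}(2) and (D3), the local degree of $G$ at $W_0$ is $\gw J\adeg P_\tau$. It has rank $n_\C$ by Lemma~\ref{lem:rank}. By Lemma~\ref{lem:pert}(1), the local degrees of $G$ over $t^n$ add up to $\adeg\Wr$, which also has rank $n_\C$. So $W_0$ is the only point of the fiber, and the theorem follows.
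\end{proof}

\begin{example}
For $(m,p)=(1,2)$ we have $\kappa_{1,2}=4$ and $\Delta_1=-\frac18$, so $J=\pm\frac14$. A direct calculation gives $P_{(2)}=t^2+2y_{21}t+2y_{20}$, which has Jacobian $4$. The product is $\pm1$, in agreement with the fact that $\Wr$ is the identity.
\end{example}

\begin{lemma}\label{lem:const}
If $N$ is odd, then $JK_\tau\sim2^{\binom m2}$.
\end{lemma}
\begin{proof}
Here $N=2M+1$. So $H_M=1$ by \eqref{eq:hankel}, and $n/2=mM-\binom m2$. It follows that $J\sim2^{\binom m2}\kappa_{m,p}\prod_{j<m}H_j$. Hence $JK_\tau\sim\kappa_{m,p}\prod_{j=1}^mZ_j$, where
\[
Z_j=H_{j-1}\,(\tau_j-1)!!\prod_{a=0}^{j-2}(2\tau_j+2a+1)!\,(2a+1)! .
\]
In \eqref{eq:hankel}, the numerator of $H_{j-1}$ is $\prod_{a=0}^{j-2}(2\tau_j+2a+2)!\,(2a+1)!$. Its denominator is $\prod_{b=\tau_j+1}^{N-1}b!\sim\tau_1\cdots\tau_{j-1}$, because $(b-1)!\,b!\sim b$. Therefore
\[
Z_j\sim2^{j-1}\frac{(N-j)!}{\tau_j!}\,(\tau_j-1)!!\;\tau_1\cdots\tau_{j-1}\sim2^{j-1}(N-j)!\,(N-1)!! .
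\]
Since $p\equiv m+1\pmod2$ and $\prod_{d<N}d!\sim(N-1)!!$, we also have
\[
\kappa_{m,p}\sim\big((N-1)!!\big)^m\prod_{d=p}^{N-1}d! .
\]
Multiplying these expressions proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
Let $2\le m\le p$, and let $(N-1)!$ be invertible in $k$. If $N$ is even, then $\adeg\Wr=\frac{n_\C}2\HH$. If $N$ is odd, there is an ordering of the coordinates, independent of $k$, for which
\[
\adeg\Wr=\frac{n_\C-g^\nu}2\HH+\sum_S\gw{2^{\binom m2}\gamma(S)}.
\]
The sum is over the shifted standard tableaux of the shape $\nu$ in \eqref{eq:nu}. In particular $n_\R=g^\nu$.
\end{theorem}
\begin{proof}
Each factor of $\gamma(S)$ lies between $1$ and $M$, so by Lemma~\ref{lem:Q} we may take $k=\Q$. If $N$ is even, then $\tau$ has $m\ge2$ odd parts. If $N$ is odd, then $\tau=2\nu$, and we order the $x_{de}$ so that $J>0$. Theorems~\ref{thm:shifted} and~\ref{thm:compare} and Lemma~\ref{lem:const} now give the stated class in $\Witt(\Q)$. The rank $n_\C$ determines the number of hyperbolic summands.
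\end{proof}

\section{Comparison with the real and complex degrees}\label{sec:arith}

We now ask when the sum in Theorem~\ref{thm:main} reduces to $n_\R\gw1$. Let $N=2M+1$, so that $\nu=(M,M-1,\dots,M-m+1)$. Put $\Gamma=\sum_S\gw{\gamma(S)}\in\Witt(\Q)$.

Let $\mathcal I\subset\Witt(\Q)$ be the ideal of forms of even rank. By the Hasse--Minkowski theorem, the signature maps $\mathcal I^3$ isomorphically onto $8\Z$ \cite[Ch.~VI]{Lam1}. So if $\Gamma\in\mathcal I^3$, then $\gw c\Gamma=n_\R\gw1$ for every $c>0$.

We first write $\Gamma$ as a sum over unrestricted lattice paths. Put $\phi(0)=1$, $\phi(-1)=-1$, and $\phi(d)=d(d+1)$ for all other integers $d$. Consider paths from $0$ to $\nu$ in $\Z^m$ with steps $\mathbf 1_1,\dots,\mathbf 1_m$. A step $\mathbf 1_j$ ending at $\mu$ has weight $\prod_{i<j}\gw{\phi(\mu_i-\mu_j)}$. The weight of a path is the product of the weights of its steps.

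\begin{lemma}\label{lem:paths}
The sum of the weights of all such paths is $\Gamma$.
\end{lemma}
\begin{proof}
The paths on which no two coordinates ever share a positive value are the shifted tableaux $S$, and they have weight $\gw{\gamma(S)}$. We cancel the others by an involution of Lindstr\"om--Gessel--Viennot type. Take the first time at which two coordinates $i<j$ share a positive value, and exchange their histories up to that time.

For the histories $a$ and $b$ of two coordinates up to that time, let $w(a,b)$ be the product of $\phi(d)$ over the steps $d+1\to d$ of $a-b$. We have $\phi(-1-d)=\phi(d)$ for $d\ge1$, while $\phi(-1)=-\phi(0)$. Matching up and down steps gives the following two facts modulo squares.
\begin{itemize}
\item If $a-b$ leaves $0$ and first returns at the last step, then $w(a,b)w(b,a)=-1$.
\item If $a-b$ leaves $0$, never returns, and ends at $e$, then $w(a,b)w(b,a)=-|e|$.
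\end{itemize}
So the exchange multiplies the contribution of the pair $(i,j)$ by $-1$. For $i<l<j$, the contributions of $(i,l)$ and $(l,j)$ are together multiplied by a square. For any other $l$, the two contributions involving $l$ and one of $i,j$ are simply interchanged. Thus the paired paths cancel in $\Witt(\Q)$.
\end{proof}

The next argument imitates Kummer's description of the power of $2$ in a multinomial coefficient, with $\mathcal I$ in place of $2\Z$.

\begin{proposition}\label{prop:I3}
If $m\ge5$ and $\nu\ne(5,4,3,2,1),(8,7,6,5,4)$, then $\Gamma\in\mathcal I^3$.
\end{proposition}
\begin{proof}
Consider the free $\Witt(\Q)$-module with basis $\{0,\dots,M\}^m$, viewed as a tensor product of $m$ factors. Let $U$ be the operator that takes one weighted step in all possible ways. By Lemma~\ref{lem:paths}, $\Gamma$ is the matrix entry of $U^{|\nu|}$ from $0$ to $\nu$.

Let $\mathcal L_q$ be the set of sums of operators $cT$ of the following kind. The operator $T$ acts only on the tensor factors in some nonempty set $B$, and $c\in\mathcal I^{|B|-1}$. Moreover $T$ lowers no coordinate and raises the sum of the coordinates by $q$. Writing each $\gw{\phi}$ as $1+(\gw\phi-1)$ and expanding shows that $U\in\mathcal L_1$.

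The square of an element of $\mathcal L_q$ lies in $\mathcal L_{2q}$. Only the cross terms $cc'(TT'+T'T)$ need checking. If $B$ and $B'$ meet, then $|B\cup B'|-1\le(|B|-1)+(|B'|-1)$. If they are disjoint, then $T$ and $T'$ commute, and we gain a factor $2\in\mathcal I$. Hence $U^q\in\mathcal L_q$ whenever $q$ is a power of $2$.

Write $|\nu|$ as a sum of distinct powers $q$ of $2$, the largest being $Q$, and expand $\prod_qU^q$. Suppose that $\Gamma\notin\mathcal I^3$. Then some term that contributes to $\Gamma$ involves sets $B_q$ with
\[
\sum_q(|B_q|-1)\le2,\qquad q\le\sum_{j\in B_q}\nu_j\quad\text{for all }q .
\]
In particular $Q\le3M-3$. If $Q>2M$, then $|B_Q|=3$, and every other $q$ satisfies $q\le M<Q/2$. So one of the following holds:
\[
\text{(a) }Q\le2M\text{ and }|\nu|<2Q;\qquad\text{(b) }Q\le3M-3\text{ and }|\nu|<\tfrac32Q .
\]

Since $M\ge m\ge5$, we have $|\nu|\ge5M-10\ge15$. Either case forces $M\le10$, so $Q$ is $8$ or $16$. If $Q=8$, then $\nu=(5,4,3,2,1)$. If $Q=16$, then $M\ge7$ and $|\nu|\ge25$, which rules out (b). Then (a) gives $M\ge8$ and $|\nu|<32$, so $\nu=(8,7,6,5,4)$.
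\end{proof}

\begin{theorem}\label{thm:arith}\leavevmode
\begin{enumerate}
\item Let $k=\Q$ and $(m,p)=(2,2\ell-1)$, with $\ell$ an odd prime. Then $\adeg\Wr$ has even rank, and its determinant has odd $\ell$-adic valuation. Hence no form $\gw c\adeg\Wr$ is a sum of copies of $\gw1$ and $\gw{-1}$.
\item Let $5\le m\le p$ and $(m,p)\ne(5,6),(5,12)$. With $k$ and the ordering as in Theorem~\ref{thm:main}, we have $\adeg\Wr=\frac{n_\C-n_\R}2\HH+n_\R\gw1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The rank is $\Cat_{2\ell-1}$, which is even because $2\ell$ is not a power of $2$. Here $\nu=(\ell,\ell-1)$. A factor $d(d+1)$ of $\gamma(S)$ is divisible by $\ell$ only at a step $(\ell,0)\to(\ell,1)$, where it equals $(\ell-1)\ell$. Exactly one tableau takes this step, so the determinant has odd valuation. Rescaling a form of even rank does not change its determinant modulo squares.

(2) If $N$ is even, this is Theorem~\ref{thm:main}. If $N$ is odd, the two excluded pairs correspond to the two excluded shapes in Proposition~\ref{prop:I3}. So $\Gamma\in\mathcal I^3$, which gives the formula over $\Q$. Lemma~\ref{lem:Q} then gives it over $k$.
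\end{proof}

\end{document}
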